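\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\ux}{{\underline x}}
\newcommand{\ox}{{\overline x}}
\newcommand{\uy}{{\underline y}}
\newcommand{\oy}{{\overline y}}
\newcommand{\uw}{{\underline w}}
\newcommand{\ow}{{\overline w}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lesssim}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Perturbed Nevo--Thangavelu maximal functions: a short proof]
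{A short proof of the sharp bounds for perturbed Nevo--Thangavelu maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the maximal operator generated by the parabolic dilates of a curved convex hypersurface in a tilted $d$-dimensional subspace of a two-step nilpotent group. When the rank $r$ attached to the group law and the tilt satisfies $2\le r\le d-2$, Ryu recently determined when this operator is bounded on $L^p$ for all $p>\frac{r+1}{r}$. We give a short, self-contained proof of that result. A strictly convex defining function reduces the main $L^2$ estimate to one application of Schur's test. The argument also identifies the critical exponent when it exceeds $\frac{r+1}{r}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We give a short proof of the main results of Ryu \cite{Ryu} on maximal averages over tilted spheres in two-step nilpotent groups. In exponential coordinates, a simply connected group of this kind is $G=\R^d\times\R^m$ with the product
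\[
(\ux,\ox)\cdot(\uy,\oy)=(\ux+\uy,\ \ox+\oy+\ux^\intercal\vec J\uy).
\]
Here $\ux^\intercal\vec J\uy=(\ux^\intercal J_i\uy)_{i=1}^m$, and the $J_i$ are real skew-symmetric $d\times d$ matrices. The maps $\delta_t(\ux,\ox)=(t\ux,t^2\ox)$, $t>0$, are automorphisms, and convolution is given by
\begin{equation}\label{e:conv}
f*K(x)=\int f(y)K(y^{-1}x)\,dy,\qquad y^{-1}x=(\ux-\uy,\ \ox-\oy+\ux^\intercal\vec J\uy).
\end{equation}

Fix a bounded open convex set $\Omega\subset\R^d$ with $0\in\Omega$, whose boundary $\Sigma$ is smooth with nowhere vanishing Gaussian curvature. Let $\mu$ be the surface measure of $\Sigma$, normalized to have mass one. Given a linear map $\La:\R^d\to\R^m$, called the tilt, let $\mu_t^\La$ be the image of $\mu$ under $\om\mapsto\delta_t(\om,\La\om)$. For Schwartz functions $f$ we set
\[
A_tf(x)=f*\mu^\La_t(x)=\int_\Sigma f(\ux-t\om,\ \ox-t^2\La\om-t\ux^\intercal\vec J\om)\,d\mu(\om)
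\]
and $\fM f=\sup_{t>0}|A_tf|$.

For $\La=0$ and $d\ge3$, the operator $\fM$ is bounded on $L^p(G)$ exactly when $p>\frac d{d-1}$, as in Stein's Euclidean theorem \cite{Stein76}. On Heisenberg groups this was proved by M\"uller and Seeger \cite{MS} and by Narayanan and Thangavelu \cite{NaT}, following Nevo and Thangavelu \cite{NeT}. The general case is due to Ryu and Seeger \cite{RS}, after a partial result of Liu and Yan \cite{LY}. The same range persists for all tilts on Heisenberg groups \cite{ACPS}, and for small tilts on M\'etivier groups \cite{RSS}.

On degenerate groups a tilt can shrink the range. For $\theta\in\R^m$ put
\[
J^\theta=\sum_{i=1}^m\theta_iJ_i,\qquad \la^\theta=\La^\intercal\theta,\qquad
S^\theta=\begin{pmatrix}J^\theta\\ (\la^\theta)^\intercal\end{pmatrix}.
\]
Let $s_1(\theta)\ge\dots\ge s_d(\theta)$ be the singular values of the $(d+1)\times d$ matrix $S^\theta$. For $\La\ne0$, define
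\[
r=\min\{\rank S^\theta:\la^\theta\neq0\},\qquad \cP_r(\theta)=s_1(\theta)\cdots s_r(\theta).
\]
Fix a closed ball $\cB\subset\R^m$ centered at the origin. We call $\beta>0$ \emph{admissible} if $|\la^\theta|^\beta\lc\cP_r(\theta)$ on $\cB$, and we put
\[
\cL=2\inf\{\beta:\beta\text{ is admissible}\}.
\]
This is the {\L}ojasiewicz exponent $\cL(\cC_r,d_\perp\,|\,\cB)$ of \cite{Ryu}. Indeed, $d_\perp(\theta)$ is the distance from $\theta$ to $\ker\La^\intercal$, which is comparable to $|\la^\theta|$. Also $|\cC_r|$ is the $r$-th elementary symmetric function of $s_1^2,\dots,s_d^2$, which is comparable to $\cP_r^2$. The following statement collects Theorems 1.2, 1.3 and 1.4 of \cite{Ryu}.

\begin{thm}[\cite{Ryu}]\label{thm:ryu}
Let $\La\ne0$ and $2\le r\le d-2$.
\begin{itemize}
\item[(i)] Suppose that $m=1$, or that $m\ge2$ and $\cL=2r$. Then $\fM$ is bounded on $L^p(G)$ if and only if $\frac{r+1}r<p\le\infty$.
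\item[(ii)] Suppose that $m\ge 2$ and $\cL>2r$. Then there is $p_\circ>\frac{r+1}r$ such that $\fM$ is unbounded on $L^p(G)$ for $\frac{r+1}r<p<p_\circ$.
\end{itemize}
\end{thm}

The necessity of $p>\frac{r+1}r$ is quoted in \cite[Theorem 1.1]{Ryu} from an earlier work, cited there as [RS26], which we know only through that account. It is also proved below.

\subsection*{Main results}
All cases of Theorem \ref{thm:ryu} can be treated together if $\cP_r$ is replaced by
\[
D(\theta)=\prod_{i=1}^d\bigl(1+s_i(\theta)\bigr).
\]
Let $\kappa$ be the supremum of the numbers $q>0$ for which
\begin{equation}\label{e:Hq}
|\la^\theta|^q\lc D(\theta),\qquad\theta\in\R^m.
\end{equation}
Since $D\ge1$, this inequality holds for every $q\in(0,\kappa)$.

\begin{thm}\label{thm:main}
Let $\La\ne0$ and $2\le r\le d-2$. Then $\fM$ is bounded on $L^p(G)$ for $\frac{\kappa+1}\kappa<p\le\infty$. It is unbounded for $1\le p<\frac{\kappa+1}\kappa$, and also for $1\le p\le\frac{r+1}r$.
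\end{thm}

The exponents $\kappa$ and $\cL$ are related by elementary linear algebra.

\begin{lem}\label{lem:kappa}
Let $\La\neq0$ and $r\ge2$. Then $2\le\kappa\le r$, and $\kappa=r$ if and only if $\cL=2r$. If $m=1$, then $\cL=2r$.
\end{lem}

Theorem \ref{thm:ryu} follows at once. In case (i) we have $\kappa=r$. In case (ii) we have $\kappa<r$, and we take $p_\circ=\frac{\kappa+1}\kappa$.

\subsection*{Remarks}
(a) Remark (e) in the introduction of \cite{Ryu} asks for the optimal value of $p_\circ$. By Theorem \ref{thm:main} it equals $\frac{\kappa+1}\kappa$, and in particular it does not depend on $\Sigma$. We do not decide what happens at $p=p_\circ$ when $\kappa<r$. Examples with $\cL>2r$ are constructed in \cite[Section 4.2]{Ryu}; they play no role here.

(b) We use no result of the papers cited above. The outside tools are Plancherel's theorem, Schur's test, Marcinkiewicz interpolation and the Calder\'on--Zygmund decomposition.

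(c) We integrate one frequency variable by the triangle inequality, which loses half a derivative. The freezing of a variable in \cite[Section 3]{Ryu} has the same effect. The loss is harmless for $r\le d-2$, but for this reason our argument does not reach the range $p>\frac d{d-1}$ conjectured in \cite{Ryu} for $m=1$ and $r\ge d-1$.

\subsection*{Outline of the paper}
Section \ref{sec:dyadic} reduces the positive part of Theorem \ref{thm:main} to a bound for an oscillatory integral operator. The scheme is that of \cite{MS,RSS,RS,Ryu}: one decomposes a Dirac measure dyadically and applies Plancherel's theorem in the central variables (see also \cite{Kim}). The idea of localizing $|\La^\intercal\tau|$ separately from $|\tau|$ comes from \cite{Ryu}, where three dyadic parameters are used. With a nonisotropic scaling we need only one. To pass from one dyadic range of $t$ to all $t>0$ we decompose $|f|^p$, as in \cite[Section 6]{ACPS}. This avoids square functions and almost orthogonality.

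Section \ref{sec:osc} proves the oscillatory integral bound and contains the main simplification. In \cite{Ryu} the surface is written locally as a graph. The corresponding bound then requires two nested block decompositions, the Cotlar--Stein lemma, and three cases depending on the position of the graph direction relative to the singular vectors of $S^\theta$. We describe $\Sigma$ instead by a function that is strictly convex in all $d$ variables. No direction is then distinguished, and H\"ormander's $T^*T$ argument \cite{Hormander} applies directly. The underlying fact, that a skew-symmetric matrix cannot cancel a definite one, goes back in this subject to \cite{MS}; see also \cite[Lemma 3.1]{RSS}.

Section \ref{sec:nec} derives both negative assertions from one family of test functions, and proves Lemma \ref{lem:kappa}. The choice of the dilation parameter there is taken from \cite[Section 4.1]{Ryu}, which builds on [RS26].

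\subsection*{Notation}
By $X\lc Y$ we mean $X\le CY$, and $X\sim Y$ means $X\lc Y\lc X$. Constants may depend on $G$, $\La$, $\Sigma$, fixed cutoffs and the exponents under discussion. Suprema of $|A_tf|$ are taken over rational $t$. This changes nothing for Schwartz functions, and it defines $\fM f$ almost everywhere for $f\in L^1+L^\infty$, since $A_t$ is a contraction on every $L^p$.

\section{Dyadic decomposition and maximal estimates}\label{sec:dyadic}

In this section we prove the following statement, assuming Proposition \ref{prop:osc} below.

\begin{prop}\label{prop:suff}
Suppose that \eqref{e:Hq} holds for some $q$ with $1<q<d-2$. Then $\fM$ is bounded on $L^p(G)$ for $\frac{q+1}q<p\le\infty$.
\end{prop}

Under the hypotheses of Theorem \ref{thm:main}, Lemma \ref{lem:kappa} gives $2\le\kappa\le d-2$. Hence every $q\in(1,\kappa)$ is allowed, and the positive part of the theorem follows.

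\subsection{The decomposition}
Let $V\subset\R^m$ be the orthogonal complement of the kernel of the linear map $\theta\mapsto S^\theta$. Then $S^\theta$ depends only on the projection of $\theta$ to $V$, and
\begin{equation}\label{e:V}
|\theta|\lc s_1(\theta)\le D(\theta),\qquad\theta\in V.
\end{equation}
The vectors $\La\om$ and $\ux^\intercal\vec J\om$ lie in $V$, so $A_t$ acts separately on the cosets of the subgroup $\R^d\times V$. By Fubini's theorem we may assume in this section that $V=\R^m$.

Let $N$ be the Minkowski functional of $\Omega$ and put $Q=N^2$. Then $Q$ is smooth away from $0$ and homogeneous of degree two, and $t\Sigma=\{Q=t^2\}$. At a point of $\Sigma$,
\[
\langle Q''h,h\rangle=2\langle\nabla N,h\rangle^2+2\langle N''h,h\rangle .
\]
Both terms are nonnegative. The first is positive unless $h$ is tangent to $\Sigma$, and the second is positive for tangent $h\neq0$ by the curvature hypothesis. By homogeneity, $Q''\ge cI$ on $\R^d\setminus\{0\}$ for some $c>0$. Integrating along segments that avoid the origin, and then using the continuity of $\nabla Q$, we obtain
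\begin{equation}\label{e:monotone}
\langle\nabla Q(u)-\nabla Q(v),u-v\rangle\ge c|u-v|^2,\qquad u,v\in\R^d.
\end{equation}

Choose $a\in C_c^\infty((\R^d\setminus\{0\})\times(0,\infty))$ with $a(u,t)=t^{1-d}|\nabla Q(u)|/|\Sigma|$ when $u\in t\Sigma$ and $1\le t\le2$, where $|\Sigma|$ is the area of $\Sigma$. By the coarea formula,
\[
\mu_t^\La(w)=a(\uw,t)\,\boldsymbol\delta\bigl(Q(\uw)-t^2,\ \ow-t\La\uw\bigr),\qquad1\le t\le2,
\]
where $\boldsymbol\delta$ is the Dirac measure on $\R\times\R^m$.

We decompose $\boldsymbol\delta$ in its frequency variables $(\sigma,\tau)$. Write $\tau=(\tau^{(1)},\tau^{(2)})$ according to the orthogonal splitting $\R^m=\ker\La^\intercal\oplus\operatorname{ran}\La$, so that $|\tau^{(2)}|\sim|\la^\tau|$. For $k\in\Z$ let
\[
L_k(\sigma,\tau)=(2^{-k}\sigma,\ 2^{-qk}\tau^{(1)},\ 2^{-k}\tau^{(2)}).
\]
Fix $\zeta\in C_c^\infty(\R^{1+m})$ equal to $1$ near the origin. Put $\zeta_0=\zeta$, and for $k\ge1$ put
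\[
\zeta_k=\zeta\circ L_k-\zeta\circ L_{k-1}=(\zeta-\zeta\circ L_{-1})\circ L_k .
\]
For $k\ge0$ and $(\sigma,\tau)\in\supp\zeta_k$ we then have
\begin{equation}\label{e:support}
|\sigma|+|\la^\tau|\lc2^k,\qquad(1+|\sigma|)^q+|\la^\tau|^q+|\tau|\gtrsim2^{qk}.
\end{equation}
Let $\psi_k(s,z)$ be the inverse Fourier transform of $\zeta_k$. It is an $L^1$-normalized dilate of one of two fixed Schwartz functions. Define
\[
K_t^k(w)=a(\uw,t)\,\psi_k\bigl(Q(\uw)-t^2,\ \ow-t\La\uw\bigr),\qquad M^kf=\sup_{t>0}|f*K^k_t|.
\]
The partial sums of $\sum_k\psi_k$ form an approximate identity, so for Schwartz $f$,
\begin{equation}\label{e:sum}
A_tf=\sum_{k\ge0}f*K^k_t,\qquad1\le t\le2.
\end{equation}

\subsection{Estimates for the dyadic pieces}
The key estimate is the following. It is proved in Section \ref{sec:osc}.

\begin{prop}\label{prop:osc}
Let $S$ be a real $(d+1)\times d$ matrix whose first $d$ rows form a skew-symmetric matrix, and let $s_1,\dots,s_d$ be its singular values. Let $\sigma\in\R$, and let $\chi$ be smooth with $\supp\chi\subset\supp a$. Define
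\[
Tg(u,t)=\int_{\R^d}e^{i(\sigma Q(u-v)+(u,t)^\intercal Sv)}\chi(u-v,t)g(v)\,dv.
\]
Then, with a constant independent of $S$, $\sigma$ and $\chi$,
\[
\|T\|_{L^2(\R^d)\to L^2(\R^{d+1})}\lc\|\chi\|_{C^{d+1}}\prod_{i=1}^d(1+|\sigma|+s_i)^{-1/2}.
\]
\end{prop}

\begin{lem}\label{lem:local}
For $1\le p\le2$ and $k\ge0$ we have $\|M^kf\|_p\lc2^{k(\frac1p-\frac q{p'})}\|f\|_p$.
\end{lem}

\begin{proof}
By Marcinkiewicz interpolation it suffices to treat $p=1$ and $p=2$.

For $p=1$, we compute
\[
\partial_tK^k_t=(\partial_ta)\,\psi_k-a\,\bigl(2t\,\partial_s\psi_k+\langle\La\uw,\nabla_z\psi_k\rangle\bigr).
\]
The vector $\La\uw$ lies in $\operatorname{ran}\La$, so only $\psi_k$, $\partial_s\psi_k$ and $\nabla_{z^{(2)}}\psi_k$ occur. Their $L^1$ norms are $O(2^k)$. For fixed $\uw$, the change of variables $(t,\ow)\mapsto(s,z)=(Q(\uw)-t^2,\ow-t\La\uw)$ has Jacobian of absolute value $2t\sim1$. Since $a$ has compact support,
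\[
\int\sup_t|K^k_t(w)|\,dw\le\iint|\partial_tK^k_t(w)|\,dt\,dw\lc2^k .
\]
This gives $\|M^kf\|_1\lc2^k\|f\|_1$.

For $p=2$, let $f$ be a Schwartz function and put $F(x,t)=f*K^k_t(x)$. Let $\widehat{\ \ }$ denote the Fourier transform in $\ox$. Inserting the Fourier integral for $\psi_k$ in \eqref{e:conv}, we find
\[
\widehat F(\ux,\tau,t)=\frac1{2\pi}\int\zeta_k(\sigma,\tau)\,e^{-i(\sigma t^2+t\langle\la^\tau,\ux\rangle)}\,T_{\sigma,\tau}\bigl[\widehat f(\cdot,\tau)\bigr](\ux,t)\,d\sigma,
\]
where $T_{\sigma,\tau}$ is the operator of Proposition \ref{prop:osc} with $S=S^\tau$ and $\chi=a$. The same formula holds for $\partial_tF$, with
\[
\chi(u,t)=\partial_ta(u,t)-i\bigl(2t\sigma+\langle\la^\tau,u\rangle\bigr)a(u,t).
\]
By \eqref{e:support}, this amplitude has $C^{d+1}$ norm $O(2^k)$. Plancherel's theorem, Minkowski's inequality and Proposition \ref{prop:osc} now give
\begin{equation}\label{e:plancherel}
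\|F\|_2+2^{-k}\|\partial_tF\|_2\lc\|f\|_2\sup_\tau\int|\zeta_k(\sigma,\tau)|\prod_{i=1}^d(1+|\sigma|+s_i(\tau))^{-1/2}\,d\sigma,
\end{equation}
where the norms on the left are taken on $G\times\R$.

Write $\varrho=1+|\sigma|$. We apply $D\ge1$, \eqref{e:Hq} and \eqref{e:V} at the point $\tau/\varrho$. Since $q>1$,
\begin{align*}
\prod_{i=1}^d(\varrho+s_i(\tau))=\varrho^dD(\tau/\varrho)
&\gtrsim\varrho^d\bigl(1+\varrho^{-q}|\la^\tau|^q+\varrho^{-1}|\tau|\bigr)\\
&\ge\varrho^{d-q}\bigl(\varrho^q+|\la^\tau|^q+|\tau|\bigr).
\end{align*}
By \eqref{e:support}, the last expression is $\gtrsim\varrho^{d-q}2^{qk}$ on $\supp\zeta_k$. As $d-q>2$, the function $(1+|\sigma|)^{-(d-q)/2}$ is integrable. Thus the right side of \eqref{e:plancherel} is $\lc2^{-qk/2}\|f\|_2$. Finally, $F$ has compact support in $t$, so $\sup_t|F|^2\le2\int|F||\partial_tF|\,dt$. Therefore
\[
\|M^kf\|_2^2\le2\|F\|_2\|\partial_tF\|_2\lc2^{k(1-q)}\|f\|_2^2.\qedhere
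\]
\end{proof}

\subsection{The global maximal operator}
Fix $p$ with $\frac{q+1}q<p\le2$, so that $\eps=\frac q{p'}-\frac1p$ is positive. Put
\[
\fM_jf=\sup_{2^j\le t\le2^{j+1}}|A_tf|,\qquad j\in\Z.
\]
By Lemma \ref{lem:local} and density, \eqref{e:sum} holds in $L^p$ for every $f\in L^p$. Hence $\fM_0f\le\sum_kM^kf$ almost everywhere.

Let $|x|_G=|\ux|+|\ox|^{1/2}$ and $B(c,R)=\{x:|c^{-1}x|_G<R\}$. We have $|xy|_G\lc|x|_G+|y|_G$, and $|B(c,R)|$ is a constant multiple of $R^{d+2m}$.

\begin{lem}\label{lem:cancel}
There is $\eps'>0$ with the following property. Let $j\in\Z$, $n\ge1$ and $b=\sum_ib_i\in L^p$. Suppose that $\int b_i=0$, and that the $b_i$ vanish outside pairwise disjoint sets $E_i\subset B(c_i,2^{j-n})$. Then
\[
\|\fM_jb\|_p\lc2^{-\eps'n}\|b\|_p.
\]
\end{lem}

\begin{proof}
Since $A_t(f\circ\delta_R)=(A_{Rt}f)\circ\delta_R$, we may take $j=0$. Put $\gamma=q(m+2)$ and $W(w)=(1+|w|)^{-d-m-1}$. From the definition of $K^k_t$ we have $|\nabla K^k_t|\lc2^{\gamma k}W$, uniformly in $t$.

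Let $|h|_G\le2^{-n}$. Both $K^k_t(w)$ and $K^k_t(hw)$ vanish unless $|\uw|\lc1$, and in that case $|hw-w|\lc2^{-n}$. Hence
\[
|K^k_t(w)-K^k_t(hw)|\lc2^{\gamma k-n}W(w).
\]
We apply this with $w=y^{-1}x$ and $h=c_i^{-1}y$ in the identity
\[
b*K^k_t(x)=\sum_i\int b_i(y)\bigl(K^k_t(y^{-1}x)-K^k_t(c_i^{-1}x)\bigr)\,dy.
\]
This gives $M^kb\lc2^{\gamma k-n}|b|*W$. Since $W$ is integrable, Young's inequality and Lemma \ref{lem:local} yield
\[
\|\fM_0b\|_p\lc\sum_{k\ge0}\min(2^{\gamma k-n},2^{-\eps k})\|b\|_p\lc2^{-\frac{\eps n}{\gamma+\eps}}\|b\|_p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:suff}]
The operator $\fM$ is bounded on $L^\infty$. By Marcinkiewicz interpolation it suffices to show that it is of weak type $(p,p)$ for each $p$ as above.

Let $f\in L^p$ and $\alpha>0$. We apply the Calder\'on--Zygmund decomposition for the balls $B(c,R)$ to $|f|^p$ at height $\alpha^p$; see \cite[Chapter I, \S\S3--4]{Stein93}. It provides countably many disjoint sets $E_i$ of positive measure and balls $B_i=B(c_i,2^{n_i})\supset E_i$, $n_i\in\Z$, such that $|f|\le\alpha$ almost everywhere outside $\bigcup_iE_i$, and
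\[
\int_{E_i}|f|^p\lc\alpha^p|E_i|,\qquad\sum_i|B_i|\lc\alpha^{-p}\|f\|_p^p.
\]
Put $b_i=(f-|E_i|^{-1}\int_{E_i}f)\mathbf 1_{E_i}$ and $b=\sum_ib_i$. Then $\|b\|_p\le2\|f\|_p$ and $\|f-b\|_\infty\lc\alpha$. Thus $\fM(f-b)\lc\alpha$, and it remains to show that
\begin{equation}\label{e:weak}
|\{\fM b>\alpha\}|\lc\alpha^{-p}\|f\|_p^p.
\end{equation}

Let $E^*=\bigcup_iB(c_i,C_12^{n_i})$, so that $|E^*|\lc\alpha^{-p}\|f\|_p^p$. If the constant $C_1$ is large enough, then $A_tb_i$ vanishes outside $E^*$ whenever $t\le2^{n_i+1}$. Write $b^l=\sum_{i:n_i=l}b_i$. Almost everywhere outside $E^*$ we have
\[
\fM b\le\sup_{j\in\Z}\sum_{n\ge1}\fM_jb^{j-n}\le\sum_{n\ge1}\Bigl(\sum_{j\in\Z}(\fM_jb^{j-n})^p\Bigr)^{1/p}.
\]
The functions $b^l$ live on disjoint sets. By Lemma \ref{lem:cancel}, the $L^p$ norm of the right side is therefore at most a constant times
\[
\sum_{n\ge1}2^{-\eps'n}\Bigl(\sum_{j\in\Z}\|b^{j-n}\|_p^p\Bigr)^{1/p}\lc\|b\|_p\lc\|f\|_p.
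\]
Chebyshev's inequality now gives \eqref{e:weak}.
\end{proof}

\section{The oscillatory integral estimate}\label{sec:osc}

Here we prove Proposition \ref{prop:osc}. The mixed Hessian of the phase is the difference of $S$ and $\sigma\binom{Q''}{0}$. The point is that these two terms cannot cancel, because $Q''$ is definite and the top block $J$ of $S$ is skew-symmetric.

Normalize $\|\chi\|_{C^{d+1}}=1$. The kernel of $T^*T$ is
\[
H(v,v')=\iint e^{i\Phi(u,t)}\,\overline{\chi(u-v,t)}\,\chi(u-v',t)\,du\,dt,
\]
where, with $h=v-v'$,
\[
\Phi(u,t)=\sigma\bigl(Q(u-v')-Q(u-v)\bigr)-(u,t)^\intercal Sh.
\]
On the support of the integrand, $u-v$ and $u-v'$ lie in a fixed compact subset of $\R^d\setminus\{0\}$, on which every derivative of $Q$ is Lipschitz. Hence on this support
\begin{equation}\label{e:upper}
|\nabla\Phi+Sh|\lc|\sigma||h|,\qquad|\partial^\alpha\Phi|\lc_\alpha|\sigma||h|\quad(|\alpha|\ge2).
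\end{equation}
Since $h^\intercal Jh=0$, inequality \eqref{e:monotone} gives
\[
|\langle\nabla\Phi,(h,0)\rangle|=|\sigma|\,\langle\nabla Q(u-v')-\nabla Q(u-v),h\rangle\ge c|\sigma||h|^2.
\]
So $|\sigma||h|\lc|\nabla\Phi|$. The first bound in \eqref{e:upper} then shows that $|Sh|\lc|\nabla\Phi|$ as well. Altogether, with $R=|\sigma||h|+|Sh|$,
\[
|\nabla\Phi|\sim R,\qquad|\partial^\alpha\Phi|\lc_\alpha R\quad(|\alpha|\ge2).
\]
The integrand is supported in a set of bounded measure. If $R\ge1$, we integrate by parts $d+1$ times with the vector field $|\nabla\Phi|^{-2}\langle\nabla\Phi,\nabla\rangle$; otherwise we estimate trivially. In both cases $|H(v,v')|\lc(1+R)^{-d-1}$.

Moreover, $H(v,v')=0$ unless $|h|\lc1$. Let $h_1,\dots,h_d$ be the coordinates of $h$ in an orthonormal eigenbasis of $S^\intercal S$, so that $|Sh|^2=\sum_is_i^2h_i^2$. Then
\[
|H(v,v')|\lc\Bigl(1+\sum_{i=1}^d(1+|\sigma|+s_i)|h_i|\Bigr)^{-d-1}.
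\]
The integral of the right side over $h\in\R^d$ is a constant times $\prod_i(1+|\sigma|+s_i)^{-1}$. By Schur's test this bounds $\|T^*T\|=\|T\|^2$, and Proposition \ref{prop:osc} follows. \qed

\section{Necessary conditions and the exponent $\kappa$}\label{sec:nec}

\subsection{Unboundedness}
Both negative assertions of Theorem \ref{thm:main} come from the following inequality.

\begin{prop}\label{prop:nec}
Let $1<p<\infty$ and $q=\frac1{p-1}$. If $\fM$ is bounded on $L^p(G)$, then
\begin{equation}\label{e:nec}
|\la^\theta|^q\int_{|v|\le1}|S^\theta v|^{-q}\,dv\lc1
\end{equation}
uniformly over all $\theta\in\R^m$ with $\la^\theta\ne0$.
\end{prop}

\begin{proof}[Proof of the negative part of Theorem \ref{thm:main}]
Suppose that $\fM$ is bounded on $L^p$ with $1<p<\infty$, and let $q=\frac1{p-1}$.

First choose $\theta$ with $\la^\theta\ne0$ and $\rank S^\theta=r$. Then $|S^\theta v|\lc|v'|$, where $v'$ is the projection of $v$ to an $r$-dimensional subspace. The integral in \eqref{e:nec} can thus be finite only if $q<r$, that is, $p>\frac{r+1}r$.

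Next let $\theta$ be arbitrary. In an orthonormal eigenbasis of $(S^\theta)^\intercal S^\theta$, consider the box $|v_i|\le d^{-1/2}(1+s_i(\theta))^{-1}$, $1\le i\le d$. It has volume $\sim D(\theta)^{-1}$, and on it $|v|\le1$ and $|S^\theta v|\le1$. So \eqref{e:nec} implies \eqref{e:Hq}. Hence $q\le\kappa$, that is, $p\ge\frac{\kappa+1}\kappa$.

Finally, boundedness on $L^1$ would give boundedness for all $p>1$ by interpolation, which we have just excluded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
By homogeneity we may take $|\theta|=1$. We drop the superscript $\theta$ from $S$, $J$ and $\la$. All constants below are independent of $\theta$ and of the parameter $\eta\in(0,1)$.

Fix $\varphi\in C_c^\infty(\R)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. Put
\[
\varrho(v)=(\eta^2+|Sv|^2)^{1/2},\qquad F(v)=\varphi(|v|)\varrho(v)^{-q},\qquad I=\int_{\R^d} F.
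\]
With a large constant $C_*$, define $f\in C_c^\infty(G)$ by
\[
f(y)=F(\uy)\,\varphi\Bigl(\frac{|\oy|}{C_*}\Bigr)\,\varphi\Bigl(\frac{\langle\theta,\oy\rangle}{C_*\varrho(\uy)}\Bigr).
\]
Since $1-pq=-q$, we have $\|f\|_p^p\lc\int F^p\varrho\le I$.

Let $U\subset\R^d$ be a fixed ball containing $\supp F+t\Sigma$ for all $t\in[1,2]$. Let $X$ be the set of points
\[
x=\bigl(\ux,\ t\langle\la,\ux\rangle\theta+z\bigr),\qquad\ux\in U,\quad1\le t\le2,\quad z\perp\theta,\quad|z|\le1,
\]
where $z$ is omitted if $m=1$. This parametrization is injective where $\langle\la,\ux\rangle\neq0$, and its Jacobian is $|\langle\la,\ux\rangle|$. In particular $|X|\lc|\la|$.

For such $x$ and $t$, and for $\om\in\Sigma$, let $y=(\ux-t\om,\ \ox-t^2\La\om-t\ux^\intercal\vec J\om)$. Then $|\oy|\lc1$, and since $\ux^\intercal J\ux=0$,
\[
\langle\theta,\oy\rangle=t\langle\la,\ux-t\om\rangle-t\ux^\intercal J\om=(\ux,t)^\intercal S\uy.
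\]
Thus $f(y)=F(\uy)$ if $C_*$ is large enough, and so
\[
\fM f(x)\ge A_tf(x)=\int_\Sigma F(\ux-t\om)\,d\mu(\om).
\]
We integrate over $X$ and substitute $v=\ux-t\om$. This gives
\begin{align*}
\int_X\fM f&\gtrsim\int F(v)\int_\Sigma\int_1^2|\langle\la,v\rangle+t\langle\la,\om\rangle|\,dt\,d\mu(\om)\,dv\\
&\ge\frac I4\int_\Sigma|\langle\la,\om\rangle|\,d\mu(\om)\gtrsim|\la|\,I.
\end{align*}
The last step holds because the integral over $\Sigma$ is a norm in $\la$. On the other hand, H\"older's inequality and the boundedness of $\fM$ give
\[
\int_X\fM f\le|X|^{1/p'}\|\fM f\|_p\lc|\la|^{1/p'}I^{1/p}.
\]
Since $p'/p=q$, the two bounds yield $|\la|^qI\lc1$. Letting $\eta\to0$ proves \eqref{e:nec}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:kappa}}
Choose $\theta$ with $\la^\theta\ne0$ and $\rank S^\theta=r$. Then $D(R\theta)\sim R^r$ for $R\ge1$, so $\kappa\le r$. Also $\cP_r(R\theta)=R^r\cP_r(\theta)$, and letting $R\to0$ shows that every admissible $\beta$ satisfies $\beta\ge r$. If $m=1$, the same homogeneity shows that $\beta=r$ is admissible, and hence $\cL=2r$.

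Since $r\ge2$, the equation $J^\theta=0$ forces $\la^\theta=0$. Both are linear in $\theta$, so $|\la^\theta|\lc\|J^\theta\|$. The largest singular value of a skew-symmetric matrix has multiplicity at least two, and $|S^\theta v|\ge|J^\theta v|$. The min-max principle therefore gives $s_2(\theta)\ge\|J^\theta\|$. Thus $D(\theta)\gtrsim|\la^\theta|^2$, and $\kappa\ge2$.

Suppose that $\cL=2r$, and let $\beta$ be admissible. For $\theta\in V$, homogeneity and \eqref{e:V} give
\[
|\la^\theta|^\beta\lc|\theta|^{\beta-r}\cP_r(\theta)\lc D(\theta)^{1+\beta-r}.
\]
The outer terms depend only on the projection of $\theta$ to $V$, so their inequality holds on all of $\R^m$. Hence $\kappa\ge\beta/(1+\beta-r)$. Letting $\beta\to r$, we get $\kappa=r$.

Conversely, suppose that $\kappa=r$, and let $r-1<q<r$. Take $\theta\in\cB$ with $\la^\theta\ne0$, and put $s=s_r(\theta)>0$. Then $D(\theta/s)\le2^ds^{-r}\cP_r(\theta)$, and $\cP_r(\theta)\lc s$ because $\cB$ is bounded. Applying \eqref{e:Hq} at $\theta/s$, we obtain
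\[
|\la^\theta|^q\lc s^{q-r}\cP_r(\theta)\lc\cP_r(\theta)^{1+q-r}.
\]
So $q/(1+q-r)$ is admissible. Letting $q\to r$, we get $\cL=2r$. \qed

\end{document}
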